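\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\renewcommand{\epsilon}{\varepsilon}

\title{Trees of self-avoiding walks at the critical bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the biased random walk on the tree of self-avoiding walks of a half-space of $\Z^d$, $d\ge2$, is recurrent at its critical bias, with a power-law bound on the conductance just above it. We deduce that, as the bias decreases to its critical value, the law of the limit walk converges to Kesten's measure, the weak limit of the uniform half-space self-avoiding walk. For $d=2$, recurrence and convergence were both conjectured by Beffara and Huynh. Above the critical bias, we show that the conductance is infinitely differentiable and that the limit walk returns to the boundary infinitely often in every dimension.
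\end{abstract}

\maketitle

\section{Introduction}

A self-avoiding walk (SAW) in $\Z^d$ is a nearest-neighbor path with distinct vertices. Throughout the paper $d\ge2$, the number of $n$-step SAWs from the origin $o$ is denoted by $c_n$, and $\mu=\lim c_n^{1/n}$ is the \emph{connective constant}. See~\cite{MS} for background.

In a half-space, the uniform measure on $n$-step SAWs has a weak limit. This was proved by Lawler, Schramm and Werner~\cite[Appendix]{LSW}, building on~\cite{Kesten,MS}. The limit, called \emph{Kesten's measure} and denoted here by $\K$, is the law of a concatenation of independent irreducible bridges. Beffara and Huynh~\cite{BH} built other measures on infinite SAWs by running the dynamics of Berretti and Sokal~\cite{BS} in its transient phase. They located the phase transition, and conjectured that $\K$ appears in the limit at the transition. Our main purpose is to prove this conjecture.

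\subsection{The model}

For a set $D\subset\Z^d$ containing $o$, the \emph{self-avoiding tree} $\T_D$ has one vertex for each finite SAW in $D$ started at $o$. The parent of a walk is obtained by erasing its last step. We mostly take $D$ to be $\Z^d$, the half-space or the orthant:
\[
\HH:=\{x\in\Z^d:x_d\ge0\},\qquad \Q:=\{x\in\Z^d:x_1,\dots,x_d\ge0\}.
\]
The \emph{biased random walk} $RW_\lambda$ on $\T_D$ starts at the root and chooses each move with weight $1$ for the parent and weight $\lambda>0$ for each child. When it is transient, it converges to a ray of the tree, that is, to an infinite SAW. This is the \emph{limit walk}, and $\PP_\lambda^D$ is its law. We write $\CC(\lambda,\T_D)$ for the \emph{effective conductance}, which is the degree of the root times the probability of never coming back to it. Finally, set $\lambda_c:=1/\mu$.

\subsection{Main results}

Theorem~1 of~\cite{BH} states that for $d=2$, on each of the three trees, $RW_\lambda$ is recurrent if $\lambda<\lambda_c$ and transient if $\lambda>\lambda_c$. Recurrence at $\lambda_c$ is conjectured in~\cite[Section~7.2]{BH} for the half-plane and the plane. It is observed there that it would follow from the predicted estimate $c_n\approx n^{11/32}\mu^n$. That estimate remains far out of reach: the best bound we know on $\Z^2$ is $c_n\le\mu^n\exp(o(n^{1/3}))$, from a recent preprint of Lu~\cite{Lu}. We settle the critical case in the half-space without any such estimate.

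\begin{theorem}\label{thm:critical}
On $\T_\HH$ and on $\T_\Q$, the walk $RW_\lambda$ is transient if and only if $\lambda>\lambda_c$. Moreover, there is $C=C(d)$ such that for all $\lambda\ge\lambda_c$,
\[
\CC(\lambda,\T_\HH)\le C(\lambda-\lambda_c)^{2/(3d-1)}
\quad\text{and}\quad
\CC(\lambda,\T_\Q)\le C(\lambda-\lambda_c)^{1/d}.
\]
\end{theorem}

Critical recurrence leads to a proof of the central conjecture of~\cite{BH} (Sections~1.3 and~7.2 of that paper).

\begin{theorem}\label{thm:kesten}
As $\lambda\downarrow\lambda_c$, the measure $\PP^\HH_\lambda$ converges weakly to Kesten's measure $\K$.
\end{theorem}

In~\cite{BH}, the measure $\K$ is obtained by allowing only irreducible bridges of length at most $m$, taking the critical limit on the resulting periodic tree, and then letting $m\to\infty$. The conjecture amounts to exchanging these two limits. Theorem~\ref{thm:joint} below shows that they can even be taken jointly. It also obtains $\K$ from the hitting distributions of the critical walk itself. We know of no earlier progress on either conjecture since~\cite{BH}; the later paper~\cite{Huynh} concerns Russo--Seymour--Welsh estimates for a modified dynamics.

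Our last two results concern the transient phase. The first strengthens~\cite[Theorem~3]{BH}, which gives continuity of the conductance when $d=2$.

\begin{theorem}\label{thm:smooth}
Let $D\in\{\Z^d,\HH,\Q\}$. The function $\lambda\mapsto\CC(\lambda,\T_D)$ is of class $C^\infty$ on $(\lambda_c,+\infty)$. So is the $\PP^D_\lambda$-probability that the limit walk begins with any given finite path.
\end{theorem}

The second extends the half-plane case of~\cite[Theorem~2]{BH} to all dimensions. It shows that the convergence in Theorem~\ref{thm:kesten} does not hold in total variation.

\begin{theorem}\label{thm:boundary}
For every $\lambda>\lambda_c$, the limit walk in $\HH$ almost surely has infinitely many vertices in the hyperplane $\{x_d=0\}$. In particular, $\PP_\lambda^\HH$ and $\K$ are mutually singular.
\end{theorem}

\subsection{Open questions}

We do not prove the whole-plane part of the recurrence conjecture. For $d\ge5$, critical recurrence on $\T_{\Z^d}$ follows from the Nash-Williams criterion and the bound $c_n=O(\mu^n)$ of Hara and Slade~\cite{HS}. For $d\le4$ we only show that a critical limit walk, if there were one, would have every coordinate unbounded both above and below (Corollary~\ref{cor:domains}). The convergence of $\PP_\lambda^{\Z^d}$ and of $\PP_\lambda^\Q$ as $\lambda\downarrow\lambda_c$ is also left open, and we do not expect the exponents in Theorem~\ref{thm:critical} to be sharp.

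\subsection{Organization of the paper}

Section~\ref{sec:notation} collects standard facts on trees and bridges. Theorems~\ref{thm:critical}, \ref{thm:smooth} and~\ref{thm:boundary} are proved in Sections~\ref{sec:critical}, \ref{sec:smooth} and~\ref{sec:boundary} respectively. Theorem~\ref{thm:kesten} is proved in Section~\ref{sec:kesten}, which can be read directly after Section~\ref{sec:critical}.

\section{Notation and basic definitions}\label{sec:notation}

\subsection{Random walks on trees}

Let $\T$ be an infinite, locally finite tree with root $o$. For a vertex $\gamma$, we write $|\gamma|$ for its level, $\gamma^{-1}$ for its parent and $\T^\gamma$ for the subtree formed by $\gamma$ and its descendants. The relation $\gamma\le\omega$ means that $\omega\in\T^\gamma$. The walk $RW_\lambda$ is the random walk on the network in which the edge $(\gamma^{-1},\gamma)$ has conductance $\lambda^{|\gamma|-1}$. If $\theta$ is a probability measure on rays, $\theta(\gamma)$ denotes the mass of the rays through $\gamma$.

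\begin{fact}[{see \cite[Chapters 2 and 3]{LP}}]\label{fact:network}\leavevmode
\begin{enumerate}
\item If $f(o)=0$ and $f=1$ outside a finite set of vertices, then
\[
\CC(\lambda,\T)\le\sum_{\gamma\ne o}\lambda^{|\gamma|-1}\bigl(f(\gamma)-f(\gamma^{-1})\bigr)^2 .
\]
\item The walk $RW_\lambda$ is transient if and only if some probability measure $\theta$ on rays has finite \emph{energy} $\sum_\gamma\lambda^{-|\gamma|}\theta(\gamma)^2$. In that case, the law of the limit walk has finite energy.
\end{enumerate}
\end{fact}

To define escape probabilities, attach an auxiliary parent $o^{-1}$ to the root by an edge of conductance $\lambda^{-1}$. For $|\gamma|\le n<\infty$, let $u_n(\gamma)$ be the probability that the walk started at $\gamma$ reaches level $n$ before $\gamma^{-1}$. Thus $u_n=1$ at level $n$, and for $|\gamma|<n$ the Markov property gives the usual recursion
\begin{equation}\label{eq:recursion}
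u_n(\gamma)=\frac{s}{1+s},\qquad s=\lambda\sum_{\omega:\,\omega^{-1}=\gamma}u_n(\omega).
\end{equation}
In particular, $u_n(\gamma)$ is continuous and non-decreasing in $\lambda$. As $n\to\infty$, it decreases to the probability $u_\infty(\gamma)$ of never visiting $\gamma^{-1}$. We have
\begin{equation}\label{eq:conductance}
\CC(\lambda,\T)=\sum_{|\gamma|=1}u_\infty(\gamma),
\end{equation}
and the walk is recurrent exactly when $u_\infty$ vanishes identically.

The recursion also gives a comparison principle. Let $\gamma'$ be a vertex of a tree $\T'$, with escape probabilities $u_n'$. If $\T^\gamma$ contains a copy of $(\T')^{\gamma'}$ rooted at $\gamma$, then
\begin{equation}\label{eq:compare}
u_n(\gamma)\ge u'_n(\gamma')\qquad\text{whenever }|\gamma'|\le|\gamma|\le n\le\infty .
\end{equation}
Indeed, seen from $\gamma$ the tree is larger and level $n$ is no farther away.

\subsection{The law of the first steps}

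For $|\gamma|\le n<\infty$, let $\varphi_n(\gamma)$ be the probability that the first vertex of level $n$ visited by $RW_\lambda$ lies in $\T^\gamma$. In the transient case, let $\varphi_\infty(\gamma)$ be the probability that the limit walk goes through $\gamma$. The following is a form of the standard identification of harmonic measure with the unit current; compare~\cite[Section~6.4]{BH}.

\begin{lemma}\label{lem:formula}
For $|\gamma|\le n<\infty$, and also for $n=\infty$ in the transient case,
\begin{equation}\label{eq:formula}
\varphi_n(\gamma)=\lambda^{|\gamma|}\,\frac{u_n(\gamma)}{u_n(o)}\prod_{o\le\omega<\gamma}\bigl(1-u_n(\omega)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $n<\infty$. The auxiliary edge does not affect $\varphi_n$. Put voltage $1$ at $o^{-1}$ and $0$ at level $n$. The voltage at $\gamma$ is the probability of reaching $o^{-1}$ before level $n$, namely $\prod_{o\le\omega\le\gamma}(1-u_n(\omega))$. So the current from $\gamma^{-1}$ to $\gamma$ is
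\[
\lambda^{|\gamma|-1}u_n(\gamma)\prod_{o\le\omega<\gamma}\bigl(1-u_n(\omega)\bigr),
\]
and the total current is $\lambda^{-1}u_n(o)$. Their ratio is the expected net number of crossings of that edge by the walk stopped at level $n$ \cite[Proposition~2.2]{LP}. On a tree, this expectation is $\varphi_n(\gamma)$. In the transient case, let $n\to\infty$.
\end{proof}

\subsection{Bridges and Kesten's measure}

The vertices of a finite SAW $\omega$ are $\omega(0),\dots,\omega(|\omega|)$, and the last one is its \emph{head}. We write $\omega_j(i)$ for the $j$-th coordinate of $\omega(i)$, and $e_1,\dots,e_d$ for the unit vectors. The path $\omega\oplus\eta$ performs the steps of $\omega$ and then those of $\eta$.

\begin{definition}
A \emph{bridge in direction $e_j$} is a SAW $\beta$ from $o$, of length $n\ge1$, such that
\[
0\le\beta_j(i)<\beta_j(n)\qquad\text{for all }0\le i<n.
\]
Its \emph{height} is $\beta_j(n)$. The direction is $e_d$ unless stated otherwise. A bridge is \emph{irreducible} if it is not a concatenation of two bridges, and $\I$ is the set of irreducible bridges.
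\end{definition}

The last step of such a bridge is $e_j$. Moving this step to the front gives a bijection with the bridges of~\cite{Kesten,MS}, which preserves length and commutes with concatenation. The classical results therefore apply with our convention, which is better suited to the closed half-space $\HH$.

\begin{fact}[Hammersley--Welsh~\cite{HW}, Kesten~\cite{Kesten}]\label{fact:bridges}
The number $b_n$ of $n$-step bridges satisfies $b_n^{1/n}\to\mu$. Moreover, $\sum_{\beta\in\I}\mu^{-|\beta|}=1$.
\end{fact}

Kesten's measure $\K$ is the law of $\beta^1\oplus\beta^2\oplus\cdots$, where the $\beta^i$ are independent and each equals $\beta\in\I$ with probability $\mu^{-|\beta|}$. It is a measure on the rays of $\T_\HH$. The version used in~\cite{MS,LSW} and in~\cite[Section~7]{BH} differs only by a deterministic first step into the half-space.

\begin{lemma}\label{lem:renewal}
For every $k\ge1$, the map
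\[
(\beta^1,\dots,\beta^k,\eta)\longmapsto\beta^1\oplus\dots\oplus\beta^k\oplus\eta
\]
is an injection from $\I^k\times\T_\HH$ into $\T_\HH$. Moreover, for every $h\ge1$ and in each direction,
\begin{equation}\label{eq:bridgemass}
\sum_{\beta\text{ bridge of height }h}\mu^{-|\beta|}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
This is Kesten's renewal structure; we recall the argument. The concatenation $\omega$ is self-avoiding because each $\beta^i$, apart from its head, lies strictly below everything that follows. Call $t\ge1$ a renewal time of $\omega$ if $\omega_d(s)<\omega_d(t)\le\omega_d(s')$ whenever $s<t\le s'$. Each $\beta^i$ ends at a renewal time, and a renewal time strictly inside $\beta^i$ would split it into two bridges. Hence the first $k$ renewal times of $\omega$ recover the decomposition.

In particular, each bridge factors uniquely into irreducible ones. The sum in~\eqref{eq:bridgemass} is thus the probability that the heights of the independent bridges defining $\K$ have a partial sum equal to $h$.
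\end{proof}

\section{The phase transition}\label{sec:critical}

\subsection{Transience in tubes}

For $\ell\ge1$, define the \emph{tube}
\[
U_\ell:=\{x\in\Z^d:x_1\ge0\text{ and }|x_j|\le\ell\text{ for all }j\ge2\}.
\]
The next lemma is the analogue of a result on planar strips in~\cite[Section~6.3]{BH}.

\begin{lemma}\label{lem:tube}
For every $\lambda>\lambda_c$, there is $\ell$ such that $RW_\lambda$ is transient on $\T_{U_\ell}$. Consequently it is transient on $\T_\Q$, $\T_\HH$ and $\T_{\Z^d}$.
\end{lemma}

\begin{proof}
At least $b_n(2n+1)^{-d}$ of the $n$-step bridges in direction $e_1$ share the same head. Concatenate one of them with the image of a second one under $x\mapsto(x_1,-x_2,\dots,-x_d)$. This produces $M\ge b_n^2(2n+1)^{-2d}$ distinct bridges of length $2n$ that stay in $U_{2n}$ and end on its axis. By Fact~\ref{fact:bridges}, we can fix $n$ such that $M\lambda^{2n}>1$.

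Concatenating independent uniform samples from these $M$ bridges gives a measure $\theta$ on the rays of $\T_{U_{2n}}$, with $\theta(\gamma)\le M^{-\lfloor|\gamma|/(2n)\rfloor}$. Its energy is at most $\sum_k\lambda^{-k}M^{-\lfloor k/(2n)\rfloor}<\infty$. Fact~\ref{fact:network} gives transience with $\ell=2n$.

Now take a SAW in $\Q\cap\{x_1=0\}$ from $o$ to $(0,\ell,\dots,\ell)$ and add the step $e_1$. The subtree of $\T_\Q$ at this vertex contains a copy of $\T_{U_\ell}$, which proves the second claim.
\end{proof}

\subsection{Walks leaving a box}

We will cut the tree at the first exit from a box, rather than at a fixed length. A walk in $\HH$ that exits through the top is a bridge, and these are controlled by~\eqref{eq:bridgemass}. A walk that exits through a side need not be a bridge, but two such walks can be glued into one.

For $1\le j<d$ and $r,h\ge1$, let $A_{j,r,h}$ be the set of SAWs $\omega$ from $o$ that stay in $\{0\le x_d<h\}$ and satisfy
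\[
|\omega_j(i)|<r\quad\text{for }i<|\omega|,\qquad \omega_j(|\omega|)=r .
\]

\begin{lemma}\label{lem:side}
We have $\sum_{\omega\in A_{j,r,h}}\mu^{-|\omega|}\le\sqrt h$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'\in A_{j,r,h}$. Erase the last step of $\omega$, which is $e_j$, apply the map $x\mapsto-x-e_d$, and reverse time. The result is a SAW in $\{x_d<0,\ |x_j|<r\}$ that starts in $\{x_j=1-r\}$ and ends at $-e_d$. Continue it by the step from $-e_d$ to $o$, and then by $\omega'$. The two pieces lie in disjoint half-spaces, so the whole path is self-avoiding. Once translated to start at $o$, it is a bridge $\beta$ in direction $e_j$, of height $2r-1$ and of length $|\omega|+|\omega'|$.

Let $y\in\{0,\dots,h-1\}$ be the last coordinate of the head of $\omega$. The copy of $\omega'$ in $\beta$ starts at the first visit of $\beta$ to $\{x_d=y+1\}$. Hence $(\beta,y)$ determines $(\omega,\omega')$, and~\eqref{eq:bridgemass} shows that the square of the sum is at most $h$.
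\end{proof}

\begin{proposition}\label{prop:box}
Let $\epsilon:=\lambda\mu-1\ge0$. For all integers $h,R\ge1$,
\begin{align}
\CC(\lambda,\T_\HH)&\le\mu\,e^{\epsilon h(2R)^{d-1}}\Bigl(\frac1h+\frac{2(d-1)\sqrt h}{R}\Bigr),\label{eq:boxH}\\
\CC(\lambda,\T_\Q)&\le\mu\,e^{\epsilon h^d}\,\frac dh.\label{eq:boxQ}
\end{align}
\end{proposition}

\begin{proof}
For $x\in\HH$ and $\omega\in\T_\HH$, set
\begin{align*}
\rho(x)&:=\max\Bigl\{\frac{|x_1|}R,\dots,\frac{|x_{d-1}|}R,\frac{x_d}h\Bigr\},\\
f(\omega)&:=\min\Bigl\{1,\max_{0\le i\le|\omega|}\rho(\omega(i))\Bigr\}.
\end{align*}
The box $\{\rho<1\}$ has at most $V:=h(2R)^{d-1}$ points, so $f$ is admissible in Fact~\ref{fact:network}(1).

Suppose that $f(\omega)\ne f(\omega^{-1})$. Then $\omega^{-1}$ stays in the box. Hence $|\omega|\le V$, and the conductance of the edge satisfies
\[
\lambda^{|\omega|-1}\le\mu\,e^{\epsilon V}\mu^{-|\omega|}.
\]
Moreover, $\rho$ is strictly larger at the head $z$ of $\omega$ than at all its other vertices. There are two cases.
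\begin{itemize}
\item If $\rho(z)=z_d/h$, then $\omega$ is a bridge of height at most $h$, and the increment of $f$ is at most $1/h$.
\item Otherwise $\rho(z)=|z_j|/R$ for some $j<d$. Then $\omega$ or its reflection in $\{x_j=0\}$ belongs to $A_{j,r,h}$ for some $r\le R$, and the increment of $f$ is at most $1/R$.
\end{itemize}
The sum of $\mu^{-|\omega|}$ is at most $h$ in the first case, by~\eqref{eq:bridgemass}, and at most $2(d-1)R\sqrt h$ in the second, by Lemma~\ref{lem:side}. This gives~\eqref{eq:boxH}.

In $\Q$, use $\rho(x):=\|x\|_\infty/h$ instead. The box has $h^d$ points, and every $\omega$ at which $f$ increases is a bridge of height at most $h$ in one of the $d$ directions. This gives~\eqref{eq:boxQ}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

Taking $R=\lceil h^{3/2}\rceil$ in~\eqref{eq:boxH}, we get
\[
\CC(\lambda,\T_\HH)\le\frac{(2d-1)\mu}{h}\exp\bigl(4^{d-1}\epsilon\,h^{(3d-1)/2}\bigr).
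\]
For $\epsilon=0$, letting $h\to\infty$ shows that $\CC(\lambda_c,\T_\HH)=0$. By monotonicity, the walk is recurrent on $\T_\HH$ and $\T_\Q$ for all $\lambda\le\lambda_c$. Transience for $\lambda>\lambda_c$ is Lemma~\ref{lem:tube}.

For $0<\epsilon\le1$, the two bounds follow by taking $h=\lceil\epsilon^{-2/(3d-1)}\rceil$ above and $h=\lceil\epsilon^{-1/d}\rceil$ in~\eqref{eq:boxQ}. For $\epsilon>1$, they hold because the conductances are at most $2d$. \qed

\begin{cor}\label{cor:domains}
Let $o\in D\subset\Z^d$. If $RW_{\lambda_c}$ is transient on $\T_D$, then almost surely every coordinate of the limit walk is unbounded both above and below. In particular, $RW_{\lambda_c}$ is recurrent as soon as some coordinate is bounded above or bounded below on $D$.
\end{cor}

\begin{proof}
Let $\theta$ be the law of the limit walk. By symmetry, it is enough to show that the last coordinate is $\theta$-almost surely unbounded below. A ray whose last coordinate is bounded below can be cut at a minimum of that coordinate. It is then of the form $\gamma\oplus\omega$, with $\gamma$ finite and $\omega$ a ray of $\T_\HH$.

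There are countably many $\gamma$. Suppose that for one of them these rays have mass $p>0$, and let $\theta'$ be the conditional law of $\omega$. Then $\theta'(\eta)\le\theta(\gamma\oplus\eta)/p$ for all $\eta$. So $\theta'$ has finite energy at $\lambda_c$, which contradicts Theorem~\ref{thm:critical}.
\end{proof}

\section{The smoothness of effective conductance}\label{sec:smooth}

Fix $D\in\{\Z^d,\HH,\Q\}$. We show that $u_n$ converges faster than any power of $n$, while its derivatives in $\lambda$ grow at most polynomially.

\subsection{Two estimates on truncated trees}

The first estimate quantifies the weak uniform transience used in~\cite{BH}.

\begin{lemma}\label{lem:speed}
For every $\lambda_0>\lambda_c$ and $\gamma\in\T_D$, there are $c,C>0$ such that
\[
0\le u_n(\gamma)-u_\infty(\gamma)\le Ce^{-cn^{1/d}}\qquad\text{for all }\lambda\ge\lambda_0\text{ and }n\ge|\gamma|.
\]
\end{lemma}

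\begin{proof}
Call a walk $\omega$ a \emph{record} if its head $z$ has strictly larger supremum norm than all its other vertices. The orthant with corner $z$ pointing away from the origin, with the positive direction chosen for coordinates where $z_j=0$, then lies in $D$ and meets $\omega$ only at $z$. By~\eqref{eq:compare} and Lemma~\ref{lem:tube}, there is $a\in(0,1)$ such that $u_\infty(\omega)\ge a$ for all records $\omega$ and all $\lambda\ge\lambda_0$.

The difference $u_n(\gamma)-u_\infty(\gamma)$ is the probability that the walk from $\gamma$ reaches level $n$ before $\gamma^{-1}$ and visits $\gamma^{-1}$ afterwards. It is therefore at most the supremum of
\[
\prod_{\gamma\le\omega\le\eta}\bigl(1-u_\infty(\omega)\bigr)
\]
over $\eta\ge\gamma$ with $|\eta|=n$. An $n$-step SAW reaches norm at least $(n^{1/d}-1)/2$, so at least that many of its prefixes are records. At most $|\gamma|$ of them are missing from the product.
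\end{proof}

The second estimate holds on every tree. It uses complex values of the bias, as has been done for Galton--Watson trees in~\cite{BT}.

\begin{lemma}\label{lem:complex}
Let $n\ge1$ and $|\gamma|\le n$. As a function of $\zeta=\log\lambda$, the quantity $u_n(\gamma)$ extends holomorphically to the strip $|\operatorname{Im}\zeta|<\pi/(2n)$, where its modulus is at most $1$.
\end{lemma}

\begin{proof}
If $\T^\gamma$ does not reach level $n$, then $u_n(\gamma)=0$. For the other vertices, we show by induction from level $n$ towards the root that~\eqref{eq:recursion} defines a holomorphic function with
\[
0<|u_n(\gamma)|\le1\quad\text{and}\quad|\arg u_n(\gamma)|\le(n-|\gamma|)\,|\operatorname{Im}\zeta| .
\]
This is clear at level $n$. For $\alpha<\pi/2$, the sector $\{w\ne0:|\arg w|\le\alpha\}$ is stable under addition and inversion. By the induction hypothesis, the number $s$ in~\eqref{eq:recursion} belongs to this sector for $\alpha=(n-|\gamma|)\,|\operatorname{Im}\zeta|$. So does $1+1/s$, whose real part exceeds $1$. Its inverse $u_n(\gamma)$ has the required properties.
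\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Fix $\gamma\in\T_D$ and a compact interval $J\subset(\log\lambda_c,+\infty)$ of positive length $|J|$. Let $\|\cdot\|$ be the supremum norm on $J$. For $n>|\gamma|$, view $g_n:=u_n(\gamma)-u_{n+1}(\gamma)$ as a function of $\zeta$. Lemma~\ref{lem:complex} and Cauchy's estimates give
\[
\|g_n^{(k)}\|\le2\,k!\,(n+1)^k\qquad\text{for all }k\ge0 .
\]

We claim that $\|g_n^{(k)}\|=O(n^{-p})$ for all $k\ge0$ and $p>0$. For $k=0$ this follows from Lemma~\ref{lem:speed}. For $0<t\le|J|/2$, Taylor's formula gives
\[
\|g_n^{(k+1)}\|\le\frac2t\,\|g_n^{(k)}\|+\frac t2\,\|g_n^{(k+2)}\| ,
\]
and the choice $t=n^{-p-k-2}$, for $n$ large, carries the claim from $k$ to $k+1$.

Thus the series $\sum_n g_n$ converges uniformly on $J$ together with all its derivatives, and $u_\infty(\gamma)$ is smooth on $(\lambda_c,+\infty)$. Since $u_\infty(o)>0$ there, the theorem follows from~\eqref{eq:conductance} and~\eqref{eq:formula}. \qed

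\section{The limit walk and the boundary}\label{sec:boundary}

\subsection{The head process}

Fix $\lambda>\lambda_c$. Let $(X_t)$ be the walk $RW_\lambda$ on $\T_\HH$, let $(\F_t)$ be its filtration, and let $Y_t$ be the head of $X_t$. Write $\partial\HH:=\{x_d=0\}$. Every vertex of $X_t$ other than its head is an earlier position of $Y$. A move to any given child has probability at least $q:=\lambda/(1+2d\lambda)$.

We use L\'evy's zero--one law in the following form. If $E$ is an event determined by $(X_t)$ and $c>0$, then almost surely
\begin{equation}\label{eq:levy}
\PP(E\mid\F_t)\ge c\ \text{ for infinitely many }t\quad\Longrightarrow\quad E\text{ occurs}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:boundary}}

The scheme is that of~\cite[Section~6.3]{BH}. We restart the process at record times of the head, use a reflection symmetry, and pass from the head to the limit walk by means of tubes.

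\subsubsection{The first step}

We show that $|Y_t\cdot e_1|$ is almost surely unbounded. Fix $r$ and let $E$ be the event that it exceeds $r$ at some time. By transience, $Y$ is unbounded. So on $E^c$, there are infinitely many times $t$ at which $|Y_t\cdot e_j|$ exceeds all its previous values, for some $j\ge2$. At such a time, the line through $Y_t$ in direction $e_1$ contains no other vertex of $X_t$. Hence $\PP(E\mid\F_t)\ge q^{2r+1}$, and $\PP(E^c)=0$ by~\eqref{eq:levy}.

\subsubsection{The second step}

We show that $Y$ almost surely visits infinitely many points of $\partial\HH$. Suppose not. Then for some integer $r\ge2$, the event
\[
G:=\bigl\{Y\text{ visits }\partial\HH\text{ only inside }[-r,r]^{d-1}\times\{0\}\bigr\}
\]
has positive probability. Let $G'$ be the event that $G$ occurs, that $\inf_tY_t\cdot e_1=-\infty$, and that $X$ never returns to the root. By the first step, the symmetry $x_1\mapsto-x_1$, and a decomposition at the last visit to the root, $\alpha:=\PP(G')$ is positive.

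Let $t$ be a time at which $|Y_t\cdot e_1|$ exceeds $r$ and all its previous values. By the first step there are infinitely many such times. By symmetry, we may assume that $Y_t\cdot e_1>0$. We first let the walk build the wall
\[
W:=Y_t+e_1+\bigl(\{0\}\times\{0,\dots,2r\}^{d-1}\bigr)\subset\HH .
\]
Let $w_1,\dots,w_M$ be a Hamiltonian path of $W$ starting at the corner $w_1=Y_t+e_1$. Let $w_k$ be the center of $W$, and note that $k\ge3$. Extend $X_t$ successively by
\[
w_1,\dots,w_{k-1},\quad w_{k-1}-e_1,\dots,w_M-e_1,\quad w_M,\dots,w_k,\quad z:=w_k+e_1 .
\]
This gives a SAW $\gamma$ that covers $W$ and meets $\{x_1\ge z_1\}$ only at its head $z$. The number of added steps is bounded by some $L=L(r,d)$, and $z_d\ge r$.

The isometry $\Phi(x):=z+(x_d,x_2,\dots,x_{d-1},x_1)$ maps $\HH$ onto $\{x_1\ge z_1\}$. Take a trajectory $(X'_s)$ in $G'$, and stop it at the first time $\sigma$ at which the first coordinate of its head equals $-z_d$. For $s<\sigma$, the children of $X'_s$ in $\T_\HH$ correspond exactly to the children of $\gamma\oplus\Phi(X'_s)$. Indeed, the head of the latter is strictly above $\partial\HH$, and whenever it lies in $\{x_1=z_1\}$ the step $-e_1$ is blocked by $W$. So the two trajectories have the same transition probabilities, except for the first move, which has probability at least $q$ from $\gamma$. At time $\sigma$, the head of $\gamma\oplus\Phi(X'_\sigma)$ is a point of $\partial\HH$ with first coordinate greater than $r$.

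Summing over the stopped trajectories gives $\PP(G^c\mid\F_t)\ge q^{L+1}\alpha$. By~\eqref{eq:levy}, $\PP(G)=0$, which is a contradiction.

\subsubsection{The last step}

Take $\ell$ as in Lemma~\ref{lem:tube}, let $a>0$ be the value of $u_\infty(o)$ on $\T_{U_\ell}$, and let $S:=\{0\le x_d\le2\ell\}$. Fix $r$, and let $E_r$ be the event that the limit walk contains a point of $\partial\HH$ of supremum norm greater than $r$.

By the second step, there are almost surely infinitely many times $t$ with the following property: $Y_t\in S$ and, for some $j<d$, the number $|Y_t\cdot e_j|$ exceeds $r$ and all its values at earlier visits to $S$. Say that $Y_t\cdot e_j>0$. Then $S\cap\{x_j\ge Y_t\cdot e_j\}$ meets $X_t$ only at its head. The path can thus go straight down to $\partial\HH$, take a step $e_j$, climb to height $\ell$, and take another step $e_j$. This uses at most $3\ell+2$ steps and leaves a free copy of $U_\ell$ in front of the head.

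By~\eqref{eq:compare}, with probability at least $a$ none of these steps is ever erased. Hence $\PP(E_r\mid\F_t)\ge q^{3\ell+2}a$, and $E_r$ holds almost surely for every $r$ by~\eqref{eq:levy}.

Under $\K$, only the first irreducible bridge meets $\partial\HH$. The two measures are therefore mutually singular. \qed

\section{The critical probability measure}\label{sec:kesten}

\subsection{A joint limit}

For $m\ge1$, let $\T^{(m)}$ be the \emph{$m$-good tree} of~\cite{BH}. Its vertices are the prefixes of concatenations of irreducible bridges of length at most $m$. Set $\T^{(\infty)}:=\T_\HH$. We write $u_n^{\lambda,m}$ and $\varphi_n^{\lambda,m}$ for the functions of Section~\ref{sec:notation} on $\T^{(m)}$. Call a triple $(\lambda,m,n)$, with $\lambda>0$ and $1\le m,n\le\infty$, \emph{admissible} if $n<\infty$ or if $RW_\lambda$ is transient on $\T^{(m)}$.

\begin{theorem}\label{thm:joint}
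For every $\gamma\in\T_\HH$, we have $\varphi_n^{\lambda,m}(\gamma)\to\K(\gamma)$ along every sequence of admissible triples $(\lambda,m,n)$ tending to $(\lambda_c,\infty,\infty)$.
\end{theorem}

Here $\varphi_n^{\lambda,m}(\gamma)=0$ if $\gamma\notin\T^{(m)}$. As in the constructions of $\K$ in~\cite[Section~8.3]{MS} and~\cite{LSW}, and in~\cite[Section~7.1]{BH}, Kesten's identity reduces the problem to a lower bound. Ours comes from the copy of the whole tree that sits above each bridge. Critical recurrence ensures that the voltage lost before reaching this copy is negligible.

\begin{lemma}\label{lem:small}
Along any sequence as in Theorem~\ref{thm:joint}, and for every fixed $N\ge1$,
\[
\delta_N:=\max\bigl\{u_n^{\lambda,m}(\omega):\omega\in\T^{(m)},\ |\omega|<N\bigr\}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Fix a finite $n_0\ge N$. Once $n\ge n_0$, we have $u_n^{\lambda,m}(\omega)\le u_{n_0}^{\lambda,\infty}(\omega)$, and the right side is continuous in $\lambda$. Hence
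\[
\limsup\delta_N\le\max\bigl\{u_{n_0}^{\lambda_c,\infty}(\omega):\omega\in\T_\HH,\ |\omega|<N\bigr\}.
\]
This maximum is over a finite set. By Theorem~\ref{thm:critical}, it tends to $0$ as $n_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
We drop the superscripts. Let $k:=|\gamma|$, which we may assume positive. Let $B_\gamma$ be the set of concatenations of exactly $k$ irreducible bridges that begin with $\gamma$. Every concatenation of $k$ bridges has at least $k$ steps, so
\begin{equation}\label{eq:Kgamma}
\K(\gamma)=\sum_{\beta\in B_\gamma}\mu^{-|\beta|}.
\end{equation}
Fix a finite set $F\subset B_\gamma$ and an integer $N\ge k$ that bounds the lengths of its elements. Far enough along the sequence, $m,n\ge N$.

Let $\beta\in F$, and let $\eta\in\T^{(m)}$ have length $N-|\beta|$. Prepending $\beta$ maps $\T^{(m)}$ into itself. Thus the subtree at $\beta\oplus\eta$ contains a copy of the subtree at $\eta$, and~\eqref{eq:compare} gives $u_n(\beta\oplus\eta)\ge u_n(\eta)$. Applying~\eqref{eq:formula} first to $\beta\oplus\eta$ and then to $\eta$, we obtain
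\begin{equation}\label{eq:key}
\varphi_n(\beta\oplus\eta)\ \ge\ (1-\delta_N)^N\lambda^{N}\,\frac{u_n(\eta)}{u_n(o)}\ \ge\ (1-\delta_N)^N\lambda^{|\beta|}\,\varphi_n(\eta).
\end{equation}

By Lemma~\ref{lem:renewal}, distinct pairs $(\beta,\eta)$ give distinct vertices $\beta\oplus\eta$. All of them have level $N$ and begin with $\gamma$. For each $\beta$, the numbers $\varphi_n(\eta)$ sum to $1$, because $\eta$ ranges over a whole level of the tree. Summing~\eqref{eq:key} therefore yields
\[
\varphi_n(\gamma)\ge(1-\delta_N)^N\sum_{\beta\in F}\lambda^{|\beta|}.
\]
Pass to the limit using Lemma~\ref{lem:small}, and then let $F$ increase to $B_\gamma$. By~\eqref{eq:Kgamma},
\[
\liminf\varphi_n(\gamma)\ge\K(\gamma).
\]
This holds for each of the finitely many walks of length $k$, and both $\varphi_n$ and $\K$ sum to $1$ over these walks. Consequently
\[
\limsup\varphi_n(\gamma)\le1-\sum_{|\gamma'|=k,\ \gamma'\ne\gamma}\K(\gamma')=\K(\gamma).\qedhere
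\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kesten}}

Apply Theorem~\ref{thm:joint} with $m=n=\infty$ and $\lambda\downarrow\lambda_c$. These triples are admissible by Lemma~\ref{lem:tube}. We get $\PP_\lambda^\HH(\gamma)\to\K(\gamma)$ for every finite $\gamma$, which is weak convergence on the space of rays. \qed

\begin{remark}
Taking instead $\lambda=\lambda_c$ and $m=\infty$ gives a construction of $\K$ at the critical point itself. The first SAW of length $n$ produced by the critical dynamics in $\HH$ converges locally in law to Kesten's measure as $n\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} V.~Beffara and C.-B.~Huynh, \emph{Trees of self-avoiding walks}, arXiv:1711.05527.

\bibitem{BS} A.~Berretti and A.~D.~Sokal, \emph{New Monte Carlo method for the self-avoiding walk}, J. Stat. Phys. 40 (1985), 483--531.

\bibitem{BT} A.~Bowditch and Y.~Tokushige, \emph{The speed of a biased random walk on a Galton--Watson tree is analytic}, arXiv:2006.03433.

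\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh, \emph{Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. Oxford (2) 13 (1962), 108--110.

\bibitem{HS} T.~Hara and G.~Slade, \emph{Self-avoiding walk in five or more dimensions. I. The critical behaviour}, Comm. Math. Phys. 147 (1992), 101--136.

\bibitem{Huynh} C.-B.~Huynh, \emph{Random walk on the self-avoiding tree}, ALEA Lat. Am. J. Probab. Math. Stat. 18 (2021), 1507--1515.

\bibitem{Kesten} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.

\bibitem{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner, \emph{On the scaling limit of planar self-avoiding walk}, Proc. Sympos. Pure Math. 72, Part 2, Amer. Math. Soc., 2004, 339--364.

\bibitem{Lu} Z.~Lu, \emph{A power improvement of the Hammersley--Welsh bound for square-lattice self-avoiding walks}, arXiv:2612.12470.

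\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{MS} N.~Madras and G.~Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.

\end{thebibliography}

\end{document}
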